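\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\er{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\cM{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Random Hankel matrices and moment sequences in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $d\ge2$ variables a nonnegative definite Hankel matrix of order $2n$ need not consist of moments. For all $n$ and $d$ we determine, up to absolute constants in the exponent, the probability that a uniformly distributed matrix of this type is a moment matrix. We do the same for the probability that a nonnegative polynomial of degree $2n$ is a sum of squares. As $d\to\infty$ we obtain the exact first order asymptotics of both exponents, uniformly in $n$. For fixed $d$ both probabilities are $\exp(-\Theta(n^d))$, and a typical nonnegative polynomial requires denominators of degree at least $cn$ in Hilbert's 17th problem.
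\end{abstract}

\section{Introduction}\label{sec1}

The standard way to test whether given numbers are moments is to form their Hankel matrix. On the real line this test is exact. Apart from boundary points, $(m_0,\dots,m_{2n})$ is a vector of moments if and only if $(m_{i+j})_{i,j=0}^n$ is nonnegative definite, and there are similar criteria on intervals [see \cite{schm}]. In one variable, random moment sequences and random nonnegative definite Hankel matrices are therefore the same objects. Their study began with the central limit theorem of \cite{cks} and was continued by \cite{gl}, \cite{dn} and \cite{dtv}. \cite{dt} proved a functional limit theorem and large deviation results for the determinants of these matrices.

In several variables the two models separate. For $\mathbf m=(m_\alpha)_{\alpha\in\mathbb N_0^d,\,|\alpha|\le2n}$ let
$$
\underline H_{2n}=(m_{\alpha+\beta})_{|\alpha|,|\beta|\le n},\qquad N=\binom{2n+d}{d},
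$$
and normalize $\mathbf m$ so that the linear functional $z^\alpha\mapsto m_\alpha$ takes the value $1$ at $(1+|z|^2)^n$. Let $\cH_{2n}$ be the set of such vectors with $\underline H_{2n}\ge0$, and let $\cM_{2n}\subset\cH_{2n}$ be the closure of the set of those which are moments of a measure on $\er^d$. The duals of these convex bodies are the normalized sums of squares $\cS_{2n}$ and the normalized nonnegative polynomials $\cP_{2n}$. By the theorem of \cite{hil88}, the equalities $\cS_{2n}=\cP_{2n}$ and $\cM_{2n}=\cH_{2n}$ hold exactly for $d=1$, for $n=1$ and for $n=d=2$. Thus the first question about random Hankel matrices in several variables is how likely they are to be moment matrices at all. We write
\begin{equation}\label{kappa}
\frac{\vol\cM_{2n}}{\vol\cH_{2n}}=e^{-(N-1)\kappa(n,d)},\qquad
\frac{\vol\cS_{2n}}{\vol\cP_{2n}}=e^{-(N-1)\kappa^*(n,d)}.
\end{equation}

The closest earlier result is due to \cite{ble}, who proved $\kappa^*(n,d)=\frac{n-1}2\log d+O_n(1)$ for fixed degree [see \cite{erg} for a multihomogeneous version]. The constants in these estimates deteriorate as $n$ grows. The theory of random moments is concerned with the opposite regime, where $d$ is fixed and $n\to\infty$. To our knowledge it was not known in this regime whether the ratios \eqref{kappa} tend to zero, even for $d=2$. One might have expected that they do not, because every nonnegative polynomial is a limit of sums of squares of growing degree [see \cite{ln}].

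We determine the order of $\kappa$ and $\kappa^*$ in all regimes. Put $\nu=(d-1)/2$, $n_*=n\wedge d^2$ and
\begin{equation}\label{Psi}
\Psi(n,d)=\frac12\log\Big\{\frac1d\binom{n_*+d}{n_*}\binom{2n_*+\nu}{2n_*}\binom{n_*+\nu}{n_*}^{-2}\Big\}.
\end{equation}
Outside Hilbert's cases, $\kappa$ and $\kappa^*$ lie between two absolute positive multiples of $\Psi$. Moreover, both are asymptotically equal to $\Psi$ as $d\to\infty$, uniformly in $n\ge2$. There are three regimes:
\begin{equation}\label{regimes}
\Psi(n,d)=O(n\wedge d)+
\begin{cases}
\frac{n-1}2\log(d/n), & n\le d,\\[2pt]
\frac d4\log(n/d), & d\le n\le d^2,\\[2pt]
\frac d4\log d, & n\ge d^2.
\end{cases}
\end{equation}
In particular, for every fixed $d\ge2$ both ratios in \eqref{kappa} are $\exp(-\Theta(n^d))$. We show that the ratios remain exponentially small if the Hankel matrix is required to have a nonnegative definite extension whose order is any fixed multiple of $n$. The same holds for moment spaces of compact sets such as $[0,1]^d$. We also show that a typical nonnegative polynomial does not become a sum of squares after multiplication by any nonzero polynomial of degree at most $cn$. For $d=2$ this order is optimal.

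Section \ref{sec2} introduces the four convex bodies and a class of Gaussian Hankel matrices. The main theorem is established in Section \ref{sec3}. Its lower bound for bounded $d$ needs a different, local argument, which is given in Section \ref{sec4} together with the further results. Standard inequalities and a calculation with Gegenbauer polynomials are collected in the Appendix.

\section{Some basic facts about multivariate moment spaces}\label{sec2}

Throughout, $n,d\ge2$. Except in Section \ref{sec4}, the letters $c,C$ denote positive absolute constants, and the constants in $O(\cdot)$ are absolute.

\subsection{Moment spaces and their duals}

It is convenient to homogenize. Let $\sigma$ be the uniform distribution on the sphere $S^d\subset\er^{d+1}$, with coordinates $x_0,\dots,x_d$. Let $V_k\subset L^2(\sigma)$ be the space of real forms of degree $k$, and put
$$
N_k=\dim V_k=\binom{k+d}d,\qquad M=N_n,\qquad N=N_{2n}.
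$$
Note that $V_k\subset V_{k+2}$. A vector $\mathbf m$ is a linear functional on $V_{2n}$, and we identify functionals with elements of $V_{2n}$ through the scalar product. For $g\in V_{2n}$ define a symmetric operator $T_g$ on $V_n$ by
$$
\langle T_gv,w\rangle=\int gvw\,d\sigma .
$$
This is the Hankel matrix of $g$ in an orthonormal basis. The four bodies of the Introduction are the following subsets of the hyperplane $\{f\in V_{2n}\mid\int f\,d\sigma=1\}$. The set $\cS_{2n}$ consists of the sums of squares of elements of $V_n$, and $\cP_{2n}$ of the nonnegative forms. The set $\cM_{2n}$ consists of the functionals given by probability measures on $S^d$, and $\cH_{2n}$ of the $g$ with $T_g\ge0$.

For a convex body $\cK$ in this hyperplane let $\vr(\cK)$ be the radius of the $(N-1)$-dimensional ball of the same volume. All four bodies are invariant under rotations, so their barycenter is the constant $1$. Furthermore, $1-\cH_{2n}$ is the polar of $\cS_{2n}-1$, and $1-\cP_{2n}$ is the polar of $\cM_{2n}-1$. The Blaschke--Santal\'o inequality [see \cite{schn}] therefore gives $\vr(\cS_{2n})\vr(\cH_{2n})\le1$ and $\vr(\cP_{2n})\vr(\cM_{2n})\le1$. Hence
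\begin{equation}\label{sandwich}
\log\vr(\cP_{2n})+\log\vr(\cH_{2n})\ \le\ \kappa,\ \kappa^*\ \le\ -\log\vr(\cS_{2n})-\log\vr(\cM_{2n}),
\end{equation}
and only lower bounds for volumes will be needed. We also record the elementary estimates
\begin{equation}\label{dims}
\Big(\frac dn\Big)^n\le M\le\Big(\frac{e(n+d)}n\Big)^n,\qquad
\frac NM\ge\Big(1+\frac d{2n}\Big)^n,\qquad N\ge\Big(\frac{2n}d\Big)^d .
\end{equation}

\subsection{Gaussian Hankel matrices}

Let $\mathbb H_j$ be the space of spherical harmonics of degree $j$. We denote its dimension by $D_j$, an orthonormal basis by $(Y_{ji})_i$ and its reproducing kernel by $Z_j$. The space $V_k$ is the sum of the $\mathbb H_j$ with $j=k,k-2,\dots$, and we write $K_k$ for its reproducing kernel. In the following $j\in\{n,n-2,\dots\}$ and $l\in\{0,2,\dots,2n\}$. We use the notation
$$
a=n-\frac l2,\qquad \Av(x)=\frac1N\sum_lD_l\,x_l .
$$

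The integral operator with kernel $K_n(x,y)Z_j(x,y)$ acts on $\mathbb H_l$ as a scalar, which we call $D_jp_{lj}$. Define
$$
\lambda_l=\frac1M\sum_jD_jp_{lj},\qquad\theta_l=\max_jp_{lj}.
$$
Then $M\lambda_l$ is the eigenvalue of the kernel $K_n^2$ on $\mathbb H_l$. If $g_l$ denotes the component of $g$ in $\mathbb H_l$, this means
\begin{equation}\label{HS}
\frac1M\tr T_g^2=\sum_l\lambda_l\|g_l\|^2 .
\end{equation}
The operator $\sum_iT_{Y_{li}}^2$ commutes with rotations and is therefore scalar on each $\mathbb H_j$. Its trace on $\mathbb H_j$ is $\iint Z_jZ_lK_n\,d\sigma d\sigma=D_lD_jp_{lj}$, so the scalar equals $D_lp_{lj}$. Since $\sum_i\|T_{Y_{li}}v\|^2\le\sum_i\|Y_{li}v\|^2=D_l\|v\|^2$, we have $0\le p_{lj}\le1$.

For numbers $0<\vartheta_l\le1$ and independent standard normal variables $\xi_{li}$ let
$$
g_\vartheta=\sum_l\sum_i(N\vartheta_l)^{-1/2}\,\xi_{li}Y_{li},
$$
and let $g^0_\vartheta$ be the same sum without the term $l=0$. For $\vartheta\equiv1$ each value $g_1(x)$ is standard normal. For $\vartheta=\theta$ the preceding discussion yields
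\begin{equation}\label{var}
\E\,T_{g^0_\theta}^2\le\E\,T_{g_\theta}^2\le \mathrm{Id}.
\end{equation}
The following lemma is proved in the Appendix.

\begin{lem}\label{eigen}
Let $b=\binom{n+\nu}n^2\big/\binom{2n+\nu}{2n}$.
\begin{itemize}
\item[(i)] We have $1\le b\le4^n$ and $b/M\le\lambda_l\le\theta_l\le1$. Moreover, $\Av(\lambda)=M/N$ and $\Av(\theta)\le(n+1)M/N$.
\item[(ii)] $\theta_l\le(n+d)^{C(a+1)}\,b/M$.
\item[(iii)] If $n\ge d$, then $\lambda_l\ge e^{-Cd}\big(\frac{a+d}n\big)^{\nu+1}$ and $\theta_l\le e^{Cd}\big(\frac{a+d}n\big)^{\nu}$.
\item[(iv)] $\Av(a)\le2n/d$. If $n\ge d$, then $\Av\big(\log\frac n{a+d}\big)\le1+\log(n_*/d)$.
\end{itemize}
\end{lem}

\section{Volumes of moment spaces and sets of Hankel matrices}\label{sec3}

\begin{thm}\label{main}
Let $\kappa,\kappa^*$ and $\Psi$ be defined by \eqref{kappa} and \eqref{Psi}.
\begin{itemize}
\item[(a)] There are absolute constants $c,C>0$ such that for all $n,d\ge2$ with $(n,d)\ne(2,2)$
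$$
0<c\,\Psi(n,d)\le\kappa(n,d),\ \kappa^*(n,d)\le C\,\Psi(n,d).
$$
\item[(b)] Both $\kappa$ and $\kappa^*$ are of the form $\Psi+O(n\wedge d)$, and \eqref{regimes} holds. As $d\to\infty$, we have $\kappa/\Psi\to1$ and $\kappa^*/\Psi\to1$ uniformly in $n\ge2$.
\end{itemize}
\end{thm}

The proof rests on two lemmas. The first treats the bodies which are defined as convex hulls. We parametrize their cones by gradients of convex functions, a device familiar in convex geometry from the logarithmic Laplace transform [see \cite{kla}]. For sums of squares the appropriate function is the trace of the exponential of a Hankel matrix.

\begin{lem}\label{hulls}
We have
$$
\log\vr(\cS_{2n})\ge\Av\big(\log\lambda-\tfrac12\log\theta\big)-C,\qquad
\vr(\cM_{2n})\ge c\,\big(1\vee\sqrt d/n\big).
$$
\end{lem}

\begin{proof}
Let $\psi(g)=M^{-1}\tr\exp(T_g)$ for $g\in V_{2n}$, and let $s_\alpha$ and $v_\alpha$ be the eigenvalues and orthonormal eigenvectors of $T_g$. The gradient $\nabla\psi(g)=M^{-1}\sum_\alpha e^{s_\alpha}v_\alpha^2$ is a sum of squares with integral $\psi(g)$. The Hessian satisfies
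$$
\nabla^2\psi(g)[u,u]=\frac1M\sum_{\alpha,\beta}\frac{e^{s_\alpha}-e^{s_\beta}}{s_\alpha-s_\beta}\langle T_uv_\alpha,v_\beta\rangle^2
\ge\frac1M\sum_{\alpha,\beta}e^{(s_\alpha+s_\beta)/2}\langle T_uv_\alpha,v_\beta\rangle^2 ,
$$
where the quotient is read as $e^{s_\alpha}$ if $s_\alpha=s_\beta$. In particular, $\psi$ is strictly convex and $\nabla\psi$ is injective.

Choose a basis $u_1,\dots,u_N$ of $V_{2n}$ which diagonalizes the Hessian and satisfies $\tr T_{u_i}T_{u_k}=\delta_{ik}$. For each $i$ the numbers $\langle T_{u_i}v_\alpha,v_\beta\rangle^2$ have sum $1$. Hence \eqref{HS} and Jensen's inequality give
\begin{equation}\label{jac}
\log\det\nabla^2\psi(g)\ge N\Av(\log\lambda)+\tr\Big(T_g\sum_iT_{u_i}^2\Big).
\end{equation}
The operator $\sum_iT_{u_i}^2$ is the same for all bases with $\tr T_{u_i}T_{u_k}=\delta_{ik}$. So the last term in \eqref{jac} is linear in $g$, and it has mean zero for $g=g_\theta$.

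The integral of $\exp(-N\int f\,d\sigma)$ over the cone of sums of squares is $\vol(\cS_{2n})(N-1)!/N^N\le\vol(\cS_{2n})$. Let $\varphi$ be the density of $g_\theta$. We substitute $f=\nabla\psi(g)$ and apply Jensen's inequality once more:
\begin{align*}
\log\vol(\cS_{2n})&\ge\log\E\Big[\frac{e^{-N\psi(g_\theta)}\det\nabla^2\psi(g_\theta)}{\varphi(g_\theta)}\Big]\\
&\ge-N\,\E\psi(g_\theta)+N\Av(\log\lambda)+\frac N2\Av\Big(\log\frac{2\pi e}{N\theta}\Big).
\end{align*}
By \eqref{var} and \eqref{mgf} we have $\E\psi(g_\theta)\le\sqrt e$. The unit ball of dimension $N-1$ has volume $N^{-N/2}e^{O(N)}$. The first assertion follows on dividing by $N-1$, since $|\log\lambda_l|$ and $|\log\theta_l|$ are at most $\log M\le N$.

For $\cM_{2n}$ we repeat the argument with $\psi(g)=\int e^g\,d\sigma$ and the random form $g_1$. The gradient is the functional given by the measure $e^gd\sigma$. In an orthonormal basis $(u_i)$ which diagonalizes the Hessian we get
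$$
\log\det\nabla^2\psi(g)=\sum_i\log\int e^gu_i^2\,d\sigma\ge\sum_i\int gu_i^2\,d\sigma=N\int g\,d\sigma .
$$
As $\E\psi(g_1)=\sqrt e$, it follows that $\vr(\cM_{2n})\ge c$.

The remaining bound follows \cite{ble}. If $f\in V_{2n}$ has mean zero, Bernstein's inequality yields $2(d+1)\|f\|^2\le\int|\nabla_{S^d}f|^2d\sigma\le4n^2\|f\|_\infty^2$. The support function of $\cM_{2n}-\cM_{2n}$ at $f$ is $\max f-\min f\ge\|f\|_\infty$. So this set contains a ball of radius $\sqrt{d/2}/n$. The Rogers--Shephard inequality $\vr(\cK-\cK)\le4\vr(\cK)$ [see \cite{schn}] completes the proof.
\end{proof}

The other two bodies are defined by inequalities, and we bound their volumes by Gaussian measures. Estimate \eqref{P} uses the method of \cite{glu}, and \eqref{H1} is essentially contained in \cite{ble}. The main point is \eqref{H3}, whose error term does not grow with $n$.

\begin{lem}\label{ineq}
We have
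\begin{align}
\log\vr(\cP_{2n})&\ge-\tfrac12\log\big(d\log(n\wedge d)\big)-C,\label{P}\\
\log\vr(\cH_{2n})&\ge\tfrac12\log(N/M)-Cn,\label{H1}\\
\log\vr(\cH_{2n})&\ge-\tfrac12\Av(\log\theta)-\log\log M-C,\label{H2}\\
\log\vr(\cH_{2n})&\ge\tfrac d4\log(n_*/d)-Cd\qquad\text{if }n\ge d.\label{H3}
\end{align}
\end{lem}

\begin{proof}
Bounding the density of $g^0_\vartheta$ by its maximum, we obtain for $t>0$ the implication
\begin{equation}\label{conv}
\Pb(1+g^0_\vartheta/t\in\cK)\ge e^{-N}\quad\Longrightarrow\quad\log\vr(\cK)\ge-\tfrac12\Av(\log\vartheta)-\log t-C .
\end{equation}

{\it Proof of \eqref{P}.} By \eqref{dims}, the net in \eqref{net} for degree $2n$ has at most $N(C(n\wedge d))^d$ points. At each of them $\Pb(|g_1^0(x)|>s)\le e^{-s^2/2}$. If $s^2$ is a large multiple of $d\log(n\wedge d)$, then \eqref{gci} gives $\Pb(\|g^0_1\|_\infty\le2s)\ge e^{-N}$. Now apply \eqref{conv} with $t=2s$.

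{\it Proof of \eqref{H1}.} For a unit vector $v\in V_n$ the Gaussian variable $\langle T_{g^0_1}v,v\rangle$ has variance at most $\int v^4d\sigma/N\le9^n/N$, by \eqref{hyper}. The unit sphere of $V_n$ has a $1/4$-net of at most $9^M$ points. A union bound shows that $\|T_{g_1^0}\|\le C3^n\sqrt{M/N}$ with probability at least $1/2$, and \eqref{conv} applies.

{\it Proof of \eqref{H2}.} By \eqref{var} and \eqref{mgf}, the operator $T_{g^0_\theta}$ has an eigenvalue below $-t$ with probability at most $\sqrt e\,Me^{-t}$. Take $t=C\log M$ in \eqref{conv}.

{\it Proof of \eqref{H3}.} We cut the Hankel matrix into local pieces whose effective dimension depends only on $d$. Let $m=\lfloor n/d\rfloor$ and $n'=n+2m$. Let $\theta'_l$ be defined as $\theta_l$ with $n'$ in place of $n$, and put $g=g^0_{\theta'}\in V_{2n}$. Denote by $G$ the operator on $V_{n'}$ with quadratic form $\int gw^2d\sigma$. As in \eqref{var} we have $\E G^2\le\mathrm{Id}$.

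For $y\in S^d$ let $\chi_y=K_m(\cdot,y)/N_m$. Then $|\chi_y|\le\chi_y(y)=1$ and
\begin{equation}\label{chi}
\int\chi_y^2\,d\sigma=\frac1{N_m},\qquad\int\chi_y^4\,d\sigma\ge\frac1{N_{2m}},
\end{equation}
where the inequality follows from $f(y)^2\le N_{2m}\|f\|^2$ for $f=\chi_y^2\in V_{2m}$. Multiplication by $\chi_y$ is a contraction $R_y:V_{n+m}\to V_{n'}$. For $G_y=R_y^*GR_y$ we obtain
$$
\E G_y^2\le R_y^*R_y\le\mathrm{Id},\qquad\tr R_y^*R_y=\frac{N_{n+m}}{N_m}\le(1+2d)^d .
$$
Since $e^{x/2}-1\le x$ on $[0,1]$, inequality \eqref{mgf} gives $\E\tr(\cosh G_y-\mathrm{Id})\le(1+2d)^d$. Consequently
$$
\Pb(\|G_y\|>s)\le\frac{(1+2d)^d}{\cosh s-1}.
$$
The map $y\mapsto G_y$ is a form of degree $2m$, and the corresponding net in \eqref{net} has at most $C^dN$ points. If $s$ is a large multiple of $d\log d$, then \eqref{gci} shows that $\sup_y\|G_y\|\le2s$ with probability at least $e^{-N}$.

On this event, the symmetry $\chi_y(x)=\chi_x(y)$ and \eqref{chi} yield for all $v\in V_n$
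$$
\frac{|\langle T_gv,v\rangle|}{N_{2m}}\le\Big|\int\langle G_y\chi_yv,\chi_yv\rangle\,d\sigma(y)\Big|\le\frac{2s\|v\|^2}{N_m}.
$$
Thus $\|T_g\|\le2^{d+1}s$, and \eqref{conv} holds with $\vartheta=\theta'$ and $t=e^{O(d)}$. Finally, we apply Lemma \ref{eigen}(iii) to $n'$. By Jensen's inequality and part (iv) of that lemma,
$$
\Av(\log\theta')\le\nu\log\frac{\Av(a)+2m+d}{n}+Cd\le\nu\log\Big(\frac4d+\frac dn\Big)+Cd .
$$
The right hand side is $-\frac d2\log(n_*/d)+O(d)$, which proves \eqref{H3}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} We give the argument for $\kappa$. It applies verbatim to $\kappa^*$.

For $n\le d^2$ we have $2\Psi=\log(M/(bd))$. Lemma \ref{eigen}(i) implies $b/M\le M/N$, so that
\begin{equation}\label{Psilow}
2\Psi\ge\log\frac N{dM}\ge\log\frac{(d+3)(d+4)}{12d}>0\qquad(n\le d^2),
\end{equation}
because $N/M$ increases with $n$. Hence $\Psi>0$ in all cases. Formula \eqref{regimes} follows from \eqref{dims} and $1\le b\le4^n$ if $n\le d$, and from \eqref{Ak} if $n\ge d$.

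{\it Proof of (b).} First let $n\le d$. From \eqref{sandwich}, \eqref{dims}, \eqref{P} and \eqref{H1} we get $\kappa\ge\frac n2\log\frac dn-\frac12\log d-Cn$. Lemma \ref{hulls}, Lemma \ref{eigen}(i) and Jensen's inequality give
$$
\kappa\le\log M+\frac12\log\frac{(n+1)M}N-\log\frac{\sqrt d}n+C\le\frac n2\log\frac dn-\frac12\log d+Cn .
$$
Next let $n\ge d$. Then \eqref{P} and \eqref{H3} give $\kappa\ge\frac d4\log(n_*/d)-Cd$. Lemma \ref{hulls} and Lemma \ref{eigen}(iii), (iv) give
$$
\kappa\le\Big(\frac\nu2+1\Big)\Av\Big(\log\frac n{a+d}\Big)+Cd\le\frac d4\log\frac{n_*}d+Cd .
$$
This proves $\kappa=\Psi+O(n\wedge d)$.

Now consider a sequence of pairs $(n,d)$ with $d\to\infty$. We may assume that $n/d$ has a limit in $[0,\infty]$. If the limit is $0$ or $\infty$, then $\Psi/(n\wedge d)\to\infty$ by \eqref{regimes}, and so $\kappa/\Psi\to1$. Otherwise $n\le d^2$ eventually, and $\liminf\Psi/d>0$ by \eqref{dims} and \eqref{Psilow}. In this case parts (i), (ii) and (iv) of Lemma \ref{eigen} show that $\Av(\log\lambda)$ and $\Av(\log\theta)$ both equal $\log(b/M)+o(d)$. Inserting this into Lemma \ref{hulls} and \eqref{H2}, and using \eqref{P}, we obtain $\kappa=\frac12\log(M/b)+o(d)=\Psi+o(d)$.

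{\it Proof of (a).} By (b) the assertion holds for $d\ge d_0$, where $d_0$ is an absolute constant. For $d<d_0$ the function $\Psi$ takes finitely many positive values, and $\kappa$ is bounded above by (b). Theorem \ref{fixed} below, whose proof is independent of this section, bounds $\kappa$ away from zero for large $n$. For the finitely many remaining pairs we have $\kappa>0$ by Hilbert's theorem. \hfill$\Box$

\section{Exponential bounds for a fixed number of variables}\label{sec4}

In this section $d\ge2$ and $r\ge1$ are fixed, $n$ is sufficiently large, and constants may depend on $d$ and $r$. For $k\ge n$ let $\cH_{2n,2k}$ be the set of restrictions to $V_{2n}$ of the functionals in $\cH_{2k}$, and let $\cS_{2n,2k}=\cS_{2k}\cap V_{2n}$. These sets form the hierarchy of \cite{las} on the sphere. They approach $\cM_{2n}$ and $\cP_{2n}$ as $k\to\infty$, and for $k=n$ they are $\cH_{2n}$ and $\cS_{2n}$.

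\begin{thm}\label{fixed}
There is $c>0$ such that for all large $n$ and $n\le k\le rn$
$$
\frac{\vol\cM_{2n}}{\vol\cH_{2n,2k}}\le e^{-cn^d},\qquad\frac{\vol\cS_{2n,2k}}{\vol\cP_{2n}}\le e^{-cn^d}.
$$
\end{thm}

The second bound concerns the multipliers $|x|^{2(k-n)}$. In the next theorem the multiplier is arbitrary and may depend on $f$.

\begin{thm}\label{denom}
Let $f$ be uniformly distributed on $\cP_{2n}$. There is $c=c(d)>0$ such that for all large $n$, with probability at least $1-e^{-cn^d}$, there is no form $q\ne0$ of degree at most $cn$ for which $qf$ is a sum of squares.
\end{thm}

For $d=2$, \cite{hil93} showed that a multiplier of degree $2n-4$ always exists. The least degree of a multiplier of a typical ternary form is therefore of exact order $n$. Earlier lower bounds for multipliers concern specially constructed polynomials [see \cite{bgp} and \cite{bsv}].

Our last result is the counterpart for the Hausdorff moment problem. Let $I=\{g_1\ge0,\dots,g_s\ge0\}\subset\er^d$ be compact, where the $g_i$ are polynomials which are all positive at some point, and put $g_0=1$. Let $\cM_{2n}(I)$ be the set of moment vectors up to order $2n$ of probability measures on $I$. Let $\cH_{2n,2k}(I)$ be the set of vectors with $m_0=1$ which extend to a functional that is nonnegative at all polynomials $g_iv^2$ of degree at most $2k$. For $d=1$, $g_1=z(1-z)$ and $k=n$, both sets are the moment space $\cM_{2n}([0,1])$ of \cite{cks} and \cite{dt}.

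\begin{thm}\label{compact}
If $d\ge2$, there is $c>0$, depending also on the $g_i$, such that $\vol\cM_{2n}(I)\le e^{-cn^d}\vol\cH_{2n,2k}(I)$ for all large $n$ and $n\le k\le rn$.
\end{thm}

The three theorems have a common proof. On a ball of radius $1/n$ one can insert an obstruction at a bounded cost in volume, and there is room for about $n^d$ of them. The counting step resembles the pattern theorem of \cite{kes} for self-avoiding walks.

\begin{lem}\label{insert}
For every $\beta\ge1$ there are $\eta,c,N_0>0$, depending only on $\beta$, with the following property. Let $W$ be a vector space of dimension $N\ge N_0$ and $\mu\ne0$ a linear functional on $W$. Let $\cK\subset\{\mu=1\}$ be a convex set of finite positive volume, and put $\hat\cK=\{tf\mid t>0,f\in\cK\}$. Let $(h,L)$ be a random element of $W\times W^*$ with an independent copy $(h',L')$. Assume that almost surely
$$
\hat\cK+h\subset\hat\cK,\qquad\mu(h)\le\beta/N,\qquad L(h)\le-1,
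$$
and that $\E|L(h')|\le\beta/N$. Then the set
$$
A=\big\{f\in\cK\ \big|\ \E|L(f)|\le\beta,\ \Pb(L(f)<0)\le\eta\big\}
$$
satisfies $\vol A\le e^{-cN}\vol\cK$.
\end{lem}

\begin{proof}
Let $Q$ be the probability measure on $\hat\cK$ with density proportional to $e^{-N\mu(f)}$. Under $Q$ the variable $\mu(f)$ has mean $1$ and is independent of $f/\mu(f)$, which is uniform on $\cK$. Hence $\hat A=\{tf\mid0<t\le2,f\in A\}$ satisfies $2Q(\hat A)\ge\vol A/\vol\cK$.

Put $J=\lfloor N/(400\beta)\rfloor$ and $\tau=200\beta$, and assume $\eta\le1/100$. Take independent copies $(h_i,L_i)$, $i=1,\dots,J$, and define the index sets
\begin{gather*}
U=\Big\{i\ \Big|\ \sum_{j\ne i}|L_i(h_j)|\le\tfrac14\Big\},\\
B(f)=\{i\mid L_i(f)<0\},\qquad U(f)=\{i\in U\mid0\le L_i(f)\le\tau\}.
\end{gather*}
For fixed $f\in\hat A$, Markov's inequality gives $\Pb(i\notin U(f))\le3/100$. A second application shows that
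\begin{equation}\label{good}
|U(f)|\ge J/2,\qquad|B(f)|\le4\eta J
\end{equation}
with probability at least $1/2$. By Fubini's theorem we can fix the $(h_i,L_i)$ so that the set of $f\in\hat A$ with \eqref{good} has $Q$-measure at least $Q(\hat A)/2$. Let $A_B$ be the part of this set on which $B(f)=B$.

For $f\in A_B$ and $S\subset U(f)$ put $f_S=f+4\tau\sum_{j\in S}h_j\in\hat\cK$. For $i\in U\setminus B$ we have
$$
L_i(f_S)\ge-\tau\quad\text{if }i\notin S,\qquad L_i(f_S)\le-2\tau\quad\text{if }i\in S .
$$
So for fixed $B$ the point $f_S$ determines $S$, and the sets $\{f_S\mid f\in A_B,\ U(f)\supset S\}$ are disjoint for different $S$. The translation $f\mapsto f_S$ multiplies the density of $Q$ by at least $e^{-4\tau\beta|S|}$. Summation over $S$ gives
$$
1\ge\int_{A_B}(1+e^{-4\tau\beta})^{|U(f)|}\,dQ(f)\ge(1+e^{-4\tau\beta})^{J/2}\,Q(A_B).
$$
If $\eta$ is small enough, there are at most $(1+e^{-4\tau\beta})^{J/4}$ sets $B$ with $|B|\le4\eta J$. It follows that $\vol A/\vol\cK\le4(1+e^{-4\tau\beta})^{-J/4}$.
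\end{proof}

The obstruction is a rescaled copy of Motzkin's form
$$
\Phi(u_1,u_2,w)=u_1^4u_2^2+u_1^2u_2^4-3u_1^2u_2^2w^2+w^6 ,
$$
which is nonnegative but not a sum of squares [see \cite{schm}]. The idea of transferring Hilbert's phenomenon to other function spaces appears in \cite{rud}, and its use against degree bounds in \cite{sche}.

The cone of sums of squares of cubic polynomials on $\er^2$ is closed. We separate $\Phi(\cdot,1)$ from it, add a small strictly positive functional, and express the result through point evaluations. This gives finitely many points $u_i\in\er^2$ with $0<|u_i|\le1$ and numbers $c_i$ such that $\sum_ic_i\Phi(u_i,1)=-1$ and $\sum_ic_ip(u_i)^2>0$ for every polynomial $p\ne0$ of degree at most $3$. By the Cauchy--Schwarz inequality, all such $p$ (including $p=0$) and all real numbers $w_i$ satisfy
\begin{equation}\label{sep}
\sum_ic_iw_i^2\ge-C\sum_i\big(w_i-p(u_i)\big)^2 .
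\end{equation}

Let $e_0=(1,0,\dots,0)$ and regard the $u_i$ as vectors in the $(x_1,x_2)$-plane. For $0<\delta\le1/2$ define
$$
\omega_i(t)=e_0\cos t+\frac{u_i}{|u_i|}\sin t,\qquad y_i=\omega_i\big(\delta|u_i|/n\big),
$$
and let $\varpi_i$ be the image under $\omega_i$ of the Cauchy distribution with scale $1/n$. Put
\begin{equation}\label{L}
L(f)=\sum_i\big(c_i+\delta^8|c_i|\big)f(y_i)+C_1\delta^8\sum_i\int f\,d\varpi_i .
\end{equation}
This is a signed measure on $S^d$ whose total variation is bounded uniformly in $n$.

Let $q$ be a nonnegative form with $q(e_0)>0$. By the Fej\'er--Riesz theorem, $q(\omega_i(t))=|F_i(e^{\mathrm it})|^2$ for a polynomial $F_i$ of degree at most $\deg q$ without zeros in the open unit disc. We call $q$ {\it flat} if
$$
\Big|\frac{|F_i(e^{\mathrm i\zeta})|^2}{q(e_0)}-1\Big|\le\delta^8\qquad\text{for all $i$ and all $\zeta\in\mathbb C$ with }|\zeta|\le2/n .
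$$
The constant $1$ is flat.

\begin{lem}\label{local}
The constant $C_1$ in \eqref{L} can be chosen, independently of $n$ and $\delta$, so that the following holds.
\begin{itemize}
\item[(i)] If $f$ is a nonnegative form, $q$ is flat, and $qf$ is on $S^d$ a sum of squares of forms of degree at most $rn$, then $L(f)\ge0$.
\item[(ii)] Let $\gamma$ be Haar distributed on $SO(d+1)$. For all $\delta$ and $\eta>0$ there is $\varepsilon>0$ such that $\Pb(q\circ\gamma\text{ is flat})\ge1-\eta$ for every nonnegative form $q\ne0$ of degree at most $\varepsilon n$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Assume $q(e_0)=1$ and write $qf=|v|^2$ with a vector $v$ of forms. Then $\phi=v\circ\omega_i$ is a vector of real trigonometric polynomials of degree at most $rn$. The function $\log|e^{\mathrm irn\zeta}\phi(\zeta)|^2$ is subharmonic and bounded above in the upper half plane, so it is at most the Poisson integral $P_\zeta$ of its boundary values. The Poisson integral of $\log q\circ\omega_i$ is $\log|F_i(e^{\mathrm i\zeta})|^2$. Flatness and Jensen's inequality therefore give
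$$
|\phi(\bar\zeta)|^2=|\phi(\zeta)|^2\le2e^{4r}P_\zeta[f\circ\omega_i]\qquad(|\zeta|\le2/n,\ \operatorname{Im}\zeta>0).
$$
We average this bound over a disc of radius $1/n$ with center $\zeta_0$, where $|\zeta_0|\le1/n$. The averaged Poisson kernel at $t$ is at most $Cn$, as one sees by integrating first over $\operatorname{Re}\zeta$. For $|t|\ge4/n$ it is at most $C/(nt^2)$. Since $|\phi|^2$ is subharmonic, we obtain
$$
\sup_{|\zeta_0|\le1/n}|\phi(\zeta_0)|^2\le C\int f\,d\varpi_i .
$$
Let $p$ be the third order Taylor polynomial at $0$ of $u\mapsto v(\exp_{e_0}(\delta u/n))$, $u\in\er^2$, where $\exp_{e_0}$ is the exponential map of the sphere. Then $v(y_i)-p(u_i)$ is the corresponding Taylor remainder of $\phi$ at $\delta|u_i|/n$. Cauchy's estimates yield $|v(y_i)-p(u_i)|^2\le C\delta^8\int f\,d\varpi_i$. Applying \eqref{sep} to each component of $v$, we get
$$
\sum_ic_iq(y_i)f(y_i)\ge-C_1\delta^8\sum_i\int f\,d\varpi_i
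$$
for a suitable $C_1$. The assertion follows from $c_iq(y_i)\le c_i+\delta^8|c_i|$.

(ii) Almost surely $q(\gamma e_0)>0$. Fix $i$ and compose $\gamma$ with an independent uniform rotation in the plane of $\omega_i$. This does not change its distribution, and it replaces the Fej\'er--Riesz factor $F(z)$ by $F(wz)$, where $w$ is uniform on the unit circle. If $z_1,\dots,z_s$ are the zeros of $F$, then $s\le\varepsilon n$, $|z_j|\ge1$ and
\begin{equation}\label{prod}
\frac{F(we^{\mathrm i\zeta})}{F(w)}=\prod_{j=1}^s\Big(1+(e^{\mathrm i\zeta}-1)\frac w{w-z_j}\Big).
\end{equation}
The sum $\sum_j1\wedge(n|w-z_j|)^{-2}$ has mean $O(\varepsilon)$. The function $s/2-\sum_jw/(w-z_j)$ has nonnegative real part in the unit disc and equals $s/2$ at the origin. By Kolmogorov's weak type inequality [see \cite{gar}, Chapter III], its modulus on the circle exceeds $t$ with probability at most $Cs/t$. Hence, with probability $1-O(\sqrt\varepsilon)$,
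$$
\sum_j\frac1{n^2|w-z_j|^2}\le\sqrt\varepsilon,\qquad\Big|\sum_j\frac w{w-z_j}\Big|\le\sqrt\varepsilon\,n .
$$
On this event \eqref{prod} equals $1+O(\sqrt\varepsilon)$ uniformly for $|\zeta|\le2/n$. A union bound over $i$ completes the proof.
\end{proof}

\noindent{\bf Proof of Theorems \ref{fixed} and \ref{denom}.} We may assume $r\ge2$. Let $m=\lfloor(n-3)/(d+4)\rfloor$, let $U_m$ be the Chebyshev polynomial of the second kind, and define
$$
\chi(x)=x_0^{\,n-3-(d+4)m}\Big(\frac{U_m(x_0)}{m+1}\Big)^{d+4},\qquad h_0(x)=\chi(x)^2\,\Phi(nx_1,nx_2,\delta x_0).
$$
Then $\chi\in V_{n-3}$ and $h_0\in V_{2n}$. With $x'=(x_1,\dots,x_d)$ we have $|U_m(x_0)|\le(m+1)\wedge|x'|^{-1}$, and therefore $0\le h_0\le C(1+n|x'|)^{-2d-2}$. In particular, $h_0\le C$ and $\int h_0\,d\sigma\le C/N$. Bernstein's inequality gives $\chi(y_i)=1+O(\delta)$, so that
\begin{equation}\label{neg}
h_0(y_i)=\delta^6\big(\Phi(u_i,1)+O(\delta)\big),\qquad L(h_0)=-\delta^6+O(\delta^7).
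\end{equation}
Fix $\delta$, independently of $n$, such that $h=2\delta^{-6}h_0$ satisfies $L(h)\le-1$.

For a Haar distributed rotation $\gamma$ put $h_\gamma=h\circ\gamma^{-1}$ and $L_\gamma(f)=L(f\circ\gamma)$. Then $L_\gamma(h_\gamma)\le-1$. Moreover, for $x\in S^d$ and $f\ge0$,
\begin{equation}\label{means}
\E h_\gamma(x)=\int h\,d\sigma\le\frac CN,\qquad\E|L_\gamma(f)|\le C\int f\,d\sigma .
\end{equation}
Thus Lemma \ref{insert} applies to $\cK=\cP_{2n}$ and the pair $(h_\gamma,L_\gamma)$, with a constant $\beta$ that does not depend on $n$. By Lemma \ref{local}(i) with $q=1$, the set $A$ contains $\cS_{2n,2k}$.

The set $A$ also contains every $f\in\cP_{2n}$ with a multiplier $q\ne0$ of degree at most $\varepsilon n$, where $\varepsilon\le1$ is taken from Lemma \ref{local}(ii). Indeed, such a $q$ is nonnegative, and $L_\gamma(f)\ge0$ whenever $q\circ\gamma$ is flat. This proves the second bound of Theorem \ref{fixed} and Theorem \ref{denom}.

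For the first bound we exchange the roles of $h$ and $L$. Take $\cK=\cH_{2n,2k}$ and the pair $(L_\gamma/N,Nh_\gamma)$. By Lemma \ref{local}(i), $L_\gamma$ is nonnegative on the squares of elements of $V_k$, so adding it preserves $\hat\cK$. The other assumptions of Lemma \ref{insert} follow from \eqref{means}. The integral of $Nh_\gamma$ with respect to any probability measure is nonnegative and has bounded mean. Hence $A\supset\cM_{2n}$. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{compact}.} We may assume that $\cH_{2n,2k}(I)$ has finite volume. After an affine change of variables, $I\subset[-\frac12,\frac12]^d$ and all $g_i$ are positive on a ball $\{|z|\le2\varrho\}$. For $|y|\le\varrho$ define the even map $\pi_y:S^d\to I$ by $\pi_y(x)=y+\varrho x_0x'$.

By the theorem of \cite{rez}, a positive form is on $S^d$ a sum of squares of forms whose degree is bounded in terms of $d$, its degree and the ratio of its maximum to its minimum. We apply this to $g_i\circ\pi_y$. If $\deg v\le k$, it follows that $(g_iv^2)\circ\pi_y$ is a sum of squares of forms of degree at most $2k+C\le3rn$. Let $L$ be the functional \eqref{L} for the parameter $3r$, and put $L_y(f)=L(f\circ\pi_y)$. Then $L_y$ is a signed measure on $I$ of bounded total variation, and $L_y(g_iv^2)\ge0$ by Lemma \ref{local}(i).

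Let $m$ be the largest odd integer with $4dm\le n-3$, let $\mathsf T_m$ be the Chebyshev polynomial of the first kind, and define
$$
h_0(z)=\Phi(nz_1/\varrho,nz_2/\varrho,\delta)\prod_{j=1}^d\Big(\frac{\mathsf T_m(z_j)}{mz_j}\Big)^8,\qquad h_y(z)=2\delta^{-6}h_0(z-y).
$$
The degree of $h_0$ is at most $2n$, and $0\le h_0\le C\prod_j(1+n|z_j|)^{-2}$ on $[-1,1]^d$. The calculation \eqref{neg} gives $L_y(h_y)\le-1$ for a small fixed $\delta$. If $y$ is uniform on $\{|y|\le\varrho\}$, then $\E h_y(z)\le C/N$ for all $z\in I$. So Lemma \ref{insert} applies to $\cK=\cH_{2n,2k}(I)$ and the pair $(L_y/N,Nh_y)$. As before, $A\supset\cM_{2n}(I)$. \hfill$\Box$

\begin{rem}{\rm
For fixed $d$, Theorem \ref{main} shows that all limit points of $\kappa(n,d)$ and $\kappa^*(n,d)$ as $n\to\infty$ are positive and of the form $\frac d4\log d+O(d)$. We have not proved that these sequences converge. The constants obtained in this section are very small.}
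\end{rem}

\appendix
\section{Auxiliary results}\label{appendix}

We use four known inequalities. First, if $G$ is a centered Gaussian symmetric matrix, then
\begin{equation}\label{mgf}
\E\tr\exp(G)\le\tr\exp\big(\tfrac12\E G^2\big)
\end{equation}
[see \cite{tro}, Lemmas 3.4 and 4.3]. Second, \cite{roy} proved that a centered Gaussian vector $g$ and closed symmetric convex sets $A_1,\dots,A_s$ satisfy
\begin{equation}\label{gci}
\Pb(g\in A_1\cap\dots\cap A_s)\ge\prod_{i=1}^s\Pb(g\in A_i).
\end{equation}
Third, let $F$ be a form of degree $k\ge1$ with values in a normed space. By Bernstein's inequality on great circles, $F$ has Lipschitz constant at most $k\sup\|F\|$ on $S^d$. Hence a minimal $1/(2k)$-net $\mathcal N_k\subset S^d$ satisfies
\begin{equation}\label{net}
\sup_{S^d}\|F\|\le2\max_{\mathcal N_k}\|F\|,\qquad|\mathcal N_k|\le(Ck)^d .
\end{equation}
Fourth, for $v\in V_n$,
\begin{equation}\label{hyper}
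\int v^4\,d\sigma\le9^n\Big(\int v^2\,d\sigma\Big)^2 .
\end{equation}
For a standard Gaussian vector $X$ in place of $\sigma$ this is hypercontractivity [see \cite{jan}, Theorem 5.10]. Homogeneity and $\E|X|^{4n}\ge(\E|X|^{2n})^2$ transfer it to the sphere.

We also need some facts about the Gegenbauer polynomials $C_j^\tau$ [see \cite{aar}, Theorem 6.8.2 and Chapter 9]. Put $A_k(\tau)=\prod_{i=1}^k\big(1+\frac{\tau-1}i\big)=\binom{k+\tau-1}k$. As functions of the scalar product of their arguments, the reproducing kernels satisfy
$$
Z_j=\frac{j+\nu}\nu\,C_j^\nu=C_j^{\nu+1}-C_{j-2}^{\nu+1},\qquad K_k=C_k^{\nu+1},
$$
and $D_j=\frac{j+\nu}\nu A_j(2\nu)$. Dougall's formula states that for $0\le k\le i\wedge j$ and $l=i+j-2k$ the coefficient of $C_l^\tau$ in $C_i^\tau C_j^\tau$ is
\begin{equation}\label{doug}
\frac{l+\tau}{l+k+\tau}\cdot\frac{A_k(\tau)A_{i-k}(\tau)A_{j-k}(\tau)}{A_{l+k}(\tau)}\cdot\frac{A_{l+k}(2\tau)}{A_l(2\tau)} ,
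\end{equation}
and that no other terms occur. Finally, $\sum_{i\le k}A_i(\tau)=A_k(\tau+1)$ and
\begin{equation}\label{Ak}
A_k(\tau)=e^{O(d)}(1+k/d)^{\tau-1}\qquad(k\ge0,\ \tfrac12\le\tau\le2d).
\end{equation}
Indeed, the factors with $i\le d$ contribute $e^{O(d)}$. For $i>d$ the logarithm of the $i$th factor is $(\tau-1)/i+O(d^2/i^2)$.

\bigskip

\noindent{\bf Proof of Lemma \ref{eigen}.} (i) Formula \eqref{doug} with $\tau=\nu+1$ gives $K_n^2=\sum_{k=0}^nb_kK_{2n-2k}$, where $b_k>0$ and $b_0=b$. Therefore
\begin{equation}\label{cum}
M\lambda_l=b_0+\dots+b_a\ge b .
\end{equation}
The factors of $A_k(\nu+1)$ decrease, so $b\ge1$. Also $b=\binom{2n}n\prod_{i=1}^n\frac{i+\nu}{n+i+\nu}\le4^n$. The number $\lambda_l$ is an average of the $p_{lj}$, which gives $\lambda_l\le\theta_l\le1$. The operator with kernel $K_nZ_j$ has trace $MD_j$ and range in $V_{2n}$. Hence $\sum_lD_lp_{lj}=M$ for each $j$, and the statements about $\Av(\lambda)$ and $\Av(\theta)$ follow.

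(ii) Comparing degrees, we see that $p_{lj}=0$ for $j<n-2a$. For the other $j$ we use $1\le D_{j+1}/D_j\le d+1$ and $M\le(n+1)D_n$ to obtain
$$
p_{lj}\le M\lambda_l/D_j\le(n+1)(d+1)^{2a}\lambda_l .
$$
By \eqref{doug}, $b_{k+1}/b_k$ is a quotient of products of a bounded number of factors from $[1,C(n+d)]$. So $b_k\le(n+d)^{Ck}b$, and the claim follows from \eqref{cum}.

(iii) First let $a\le n/4$ and $j=n-2s$ with $0\le s\le a$. Write $K_nZ_j=\sum_iZ_iZ_j$ with $i=n,n-2,\dots$. The terms which contain $Z_l$ correspond to $k=0,\dots,a-s$ in \eqref{doug}. For these terms $i,j,i-k,j-k,l$ and $l+k$ all lie in $[n/2,2n]$. By \eqref{doug} with $\tau=\nu$ and \eqref{Ak}, the coefficient of $Z_l$ in $Z_iZ_j$ is $e^{O(d)}(n/d)^\nu A_k(\nu)$. Summing first over $k$ and then over $s$, we find
$$
D_jp_{lj}=e^{O(d)}(n/d)^\nu A_{a-s}(\nu+1),\qquad M\lambda_l=e^{O(d)}(n/d)^\nu A_a(\nu+2).
$$
Since $D_j=e^{O(d)}(n/d)^{2\nu}$ and $M=e^{O(d)}(n/d)^{2\nu+1}$, both bounds follow from \eqref{Ak}. For $a>n/4$ we have $(a+d)/n\in[\frac14,2]$. Here the bounds follow from $\theta_l\le1$ and from the case $a=\lfloor n/4\rfloor$, because $\lambda_l$ increases with $a$ by \eqref{cum}.

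(iv) We have
$$
\Av(a)=\frac1N\sum_{s=1}^nN_{2n-2s}\le\frac1N\sum_{k=0}^{2n-1}N_k=\frac{2n}{d+1}.
$$
Clearly $\log\frac n{a+d}\le\log\frac nd$. Moreover, $D_l/N\le D_{2n}/N=1-N_{2n-2}/N\le d/n$, so that
$$
\Av\Big(\log\frac n{a+d}\Big)\le\log d+\frac dn\sum_{a\ge0}\log^+\frac{n/d}{a+1}\le\log d+1 .
$$
Since $n_*/d=(n/d)\wedge d$, this completes the proof. \hfill$\Box$

\end{document}
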